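\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Aone}{\mathbb{A}^1}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\hX}{\hat{X}}
\newcommand{\hG}{\hat{G}}
\newcommand{\md}{\underline{d}}
\newcommand{\ov}{\overline}
\newcommand{\la}{\longrightarrow}
\newcommand{\Mgb}{\ov{M}_g}
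\newcommand{\Sg}{\mathcal{SG}_g}
\newcommand{\OP}{\ov{\mathcal{OP}}^{\,r,d}}
\newcommand{\UU}{\ov{U}^{\,r,d}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title[Combinatorics of universal moduli of vector bundles]{Combinatorics of compactified universal moduli spaces of vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in every rank $r$ and degree $d$, the universal moduli space of Gieseker vector bundles over $\Mgb$ has a graded stratification by totally cyclic unitary orientations on stable graphs. Edge-contractions induce quotients of the stratifying posets. In degrees $r(g-1)$ and $r(g-1)+1$ the strata are described by ordinary orientations. For $r=1$ these two degrees give the theorem of Caporaso and Christ on compactified universal Jacobians.
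\end{abstract}

\maketitle

\section{Introduction and Preliminaries}
\subsection{Introduction}

A modular compactification is usually partitioned according to the way its objects degenerate, and much of its geometry can be read from the resulting poset. For the moduli space $\Mgb$ of stable curves this poset is $\Sg$, the stable graphs of genus $g$ ordered by edge-contraction.

Caporaso and Christ \cite{CC} identified the corresponding poset for the compactified universal Jacobian $\ov{P}^d_g$ of \cite{Ca} in two degrees. They proved that $\ov{P}^d_g$ has a graded stratification, lying over that of $\Mgb$, by classes of totally cyclic orientations if $d=g-1$ and of rooted orientations if $d=g$. Line bundles are by now well understood. The strata in all degrees are given by the polystable divisors of \cite{AAPT} and \cite{CPS}; marked points and other stability conditions are treated in \cite{MMUV} and \cite{FPV}.

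In this paper we extend the theorem of \cite{CC} to vector bundles of every rank $r$ and every degree $d$, over any algebraically closed field.

The role of $\ov{P}^d_g$ is played by the projective moduli space $\UU_g\to\Mgb$ of vector bundles on semistable curves. It was constructed by Schmitt \cite{Sc}, following Gieseker \cite{Gi} and Nagaraj and Seshadri \cite{NS}; we recall the construction in Subsection~\ref{spaces}. There is also a space $\UU_X$ for each stable curve $X$, and for $r=1$ we get back the compactified Jacobians. Much less is known in higher rank. The boundary divisors of the universal stack were described in \cite{Fr}, and the case of an irreducible curve with one node in \cite{NS} and \cite{Ka}. For reducible curves with components of positive genus, the irreducible components of the moduli spaces of torsion-free sheaves were studied by Teixidor i Bigas \cite{Te}. The difficulty is that the stability of a vector bundle is not determined by its multidegree, and that rational components impose conditions beyond the inequalities given by subcurves.

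Let $G$ be the dual graph of $X$. A point of $\UU_X$ has a {\it type} $\tau$, which records a subdivision of $G$ by $\ell(\tau)$ exceptional vertices and a multidegree $\md$ on it. The type determines a graph $G_\tau$, in which each edge of $G$ is replaced by at most $r$ parallel edges; let $c(\tau)$ be its number of connected components. A {\it unitary orientation} is a fractional orientation of $G_\tau$ which solves a multiplicative eigenvalue problem at each vertex of weight zero; see Definition~\ref{ordef}. The classes of totally cyclic unitary orientations form a poset, $\OP_G$. Our combinatorial result is the following.

\begin{thm}\label{fthm}
Let $G\in\Sg$. The poset $\OP_G$ is graded, and every edge-contraction $\gamma:G\to G'$ induces, functorially, a quotient of posets $\gamma_*:\OP_G\to\OP_{G'}$.
\end{thm}

Letting $G$ vary and passing to isomorphism classes we obtain a poset $[\OP_g]$. Here is our main result.

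\begin{thm}\label{main}
Let $g\geq2$, $r\geq1$ and $d\in\Z$. Let $X$ be a stable curve of genus $g$ with dual graph $G$. In the commutative diagram
$$
\xymatrix@C=4pc@R=1.4pc{
\UU_X\ar@{->>}[r]^{\sigma}\ar[d]&\OP_G\ar[d]\\
\UU_g\ar@{->>}[r]^{\sigma}\ar[d]&[\OP_g]\ar[d]^{\mu}\\
\Mgb\ar@{->>}[r]^{\sigma}&\Sg
}
$$
the horizontal arrows are graded stratification maps, and $\mu$ is a quotient of posets. The stratum of type $\tau$ has dimension
$$
\rho(\tau):=r^2(g-1)-\ell(\tau)+c(\tau)
$$
in $\UU_X$, and dimension $\hat\rho(\tau):=3g-3-|E(G)|+\rho(\tau)$ in $\UU_g$. The induced map $\UU_X/\Aut(X)\to\OP_G/\Aut(X)$ is also a graded stratification map.
\end{thm}

In particular, the poset of strata of $\UU_X$ depends only on $G$. In the two degrees corresponding to those of \cite{CC} the eigenvalue problem can be eliminated. We write $w(v)$ for the weight of a vertex $v$ of $G$, and $\chi_v=\md_v+r(1-w(v))$.

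\begin{thm}\label{explicit}
Let $\tau$ be a type on $G$.
\begin{enumerate}[(a)]
\item If $d=r(g-1)$, then $\tau\in\OP_G$ if and only if $G_\tau$ has a totally cyclic orientation with indegrees $\chi_v$.
\item If $d=r(g-1)+1$, then $\tau\in\OP_G$ if and only if $G_\tau$ has a rooted orientation with indegrees $\chi_v$, and $\md_v\geq0$ whenever $w(v)=0$.
\end{enumerate}
\end{thm}

For $r=1$ the graph $G_\tau$ is a spanning subgraph of $G$ and the last condition in (b) is automatic, so we recover the stratifications of \cite{CC}. Gieseker bundles are needed for the grading: in Pandharipande's compactification by torsion-free sheaves \cite{Pa}, having $s$ non-free summands at a node is a condition of codimension $s^2$ on the stack.

Unitary orientations are defined in the rest of this section. In Section~\ref{secfun} we prove Theorems~\ref{fthm} and \ref{explicit}, and in Section~\ref{secgeo} we prove Theorem~\ref{main}. Along the way, Proposition~\ref{horn} determines the multidegrees and local structures of all semistable sheaves of uniform rank on a stable curve. The idea of placing complementary parabolic weights on the two branches of a node comes from the factorization of theta functions \cite{NR} and from its symplectic counterpart \cite{JW}. Proposition~\ref{general} is modelled on Schofield's theorem that a general Schur representation of a quiver is stable for the canonical weight \cite{Scho}.

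\subsection{Graphs and posets}
We fix $g\geq2$, $r\geq1$, $d\in\Z$ and set $b:=d-r(g-1)$. We denote by $G=(V,E)$ a stable graph of genus $g$ with weight function $w$. Thus $G$ is connected, and the numbers $k_v:=2w(v)-2+\deg v$ are positive with sum $2g-2$. We set
$$
\psi_v:=\frac{b\,k_v}{2g-2}.
$$
An edge is a pair of half-edges $e=\{h,\bar h\}$, and $H_v$ is the set of half-edges at $v$. For $Z\subset V$ we write $G[Z]$ for the induced subgraph, and $E(Z,Z^c)$ for the cut formed by the edges joining $Z$ to its complement. For $S\subset E$ we have the contraction $G\to G/S$, in which the weight of a vertex is the genus of its preimage. The numbers $k_v$ and $\psi_v$ add up under contraction. The poset $\Sg$ is ordered by $G\leq G/S$.

An orientation of a graph is {\it totally cyclic} if no non-empty cut is directed. Equivalently, every edge lies on a directed cycle; equivalently, there is a circulation which is positive on every edge. A {\it rooted orientation} is an orientation together with a vertex, the root, from which every vertex is reached by a directed path. In a rooted orientation we add $1$ to the indegree of the root. Biorienting an edge which leaves the root gives the rooted $1$-orientations of \cite{CC}.

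\begin{fact}[\cite{Ha}]\label{hakimi}
A graph has an orientation with given indegrees $a_v\in\Z$ if and only if, for every set $Z$ of vertices, $\sum_{v\in Z}a_v$ is at least the number of edges with both ends in $Z$, with equality when $Z$ contains all vertices.
\end{fact}

For posets we follow \cite{CC}. A {\it rank} is an integer valued function which increases by $1$ along covering relations, and a poset with a rank is {\it graded}. A morphism of posets is a {\it quotient} if every pair $q_1\leq q_2$ is the image of a pair $p_1\leq p_2$. A {\it stratification map} is a surjection from a variety $M$ to a poset whose fibers $M_p$ are irreducible and quasi-projective, and satisfy $\ov{M_p}=\sqcup_{q\leq p}M_q$. It is {\it graded} if $p\mapsto\dim M_p$ is a rank.

\subsection{Types}
\begin{defi}
A {\it type} on $G$ is a pair $\tau=(\hG,\md)$. Here $\hG$ is obtained by inserting vertices of weight zero, called {\it exceptional}, in the edges of $G$. The divisor $\md$ on $\hG$ has degree $d$, it is positive on each exceptional vertex, and its sum $s_e$ over the exceptional vertices of an edge $e\in E$ is at most $r$.
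\end{defi}

The edges of $\hG$ are called {\it segments}. For $e\in E$ and $v\in V$ we set
$$
m_e:=r-s_e,\qquad \chi_v:=\md_v+r(1-w(v)),
$$
so that $\sum_v\chi_v-\sum_em_e=b$. The graph $G_\tau$ has vertex set $V$ and $m_e$ parallel copies of each edge $e$. As above, $\ell(\tau)$ is the number of exceptional vertices and $c(\tau)$ is the number of connected components of $G_\tau$. For $Z\subset V$ we set
$$
f_\tau(Z):=\sum_{v\in Z}(\chi_v-\psi_v)-\sum_{e\in E(G[Z])}m_e.
$$

Let $A$ be a set of segments, and let $S_A\subset E$ be the set of edges all of whose segments lie in $A$. Contracting $A$, and adding the degrees of the vertices which get identified, gives a type $\tau/A$ on $G/S_A$. We order the types on $G$ by
$$
\tau\leq\tau'\quad\text{if}\quad\tau'=\tau/A\ \text{ for some $A$ with } S_A=\emptyset.
$$
For a contraction $\gamma:G\to G/S$ we set $\gamma_*\tau:=\tau/\hat S$, where $\hat S$ is the set of all segments lying on $S$. This map preserves the order and is compatible with composition. Finally, we order the isomorphism classes of types on all graphs of $\Sg$ by setting $[\tau]\leq[\tau/A]$ for every $A$.

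\subsection{Unitary orientations}
\begin{defi}\label{ordef}
A {\it unitary orientation} of type $\tau$ assigns to each half-edge $h$ of each edge $e$ a sequence $\alpha_h$ of real numbers
$$
1\geq\alpha_{h,1}\geq\dots\geq\alpha_{h,m_e}\geq0,
$$
whose sum we denote by $|\alpha_h|$, subject to the following conditions.
\begin{enumerate}
\item[(O1)] $\alpha_{h,j}+\alpha_{\bar h,m_e+1-j}=1$ for all $h$ and $j$.
\item[(O2)] $\chi_v=\psi_v+\sum_{h\in H_v}|\alpha_h|$ for all $v\in V$.
\item[(O3)] If $w(v)=0$, there are matrices $A_h\in U(r)$, for $h\in H_v$, such that
$$
\prod_{h\in H_v}A_h=\exp(-2\pi i\psi_v/r)\,I,
$$
and the eigenvalues of $A_h$ are the $\exp(2\pi i\alpha_{h,j})$ and $r-m_e$ ones.
\end{enumerate}
A cut $E(Z,Z^c)$ is {\it directed} away from $Z$ if it contains an edge with $m_e>0$, and $\alpha_h=0$ for all of its half-edges at $Z$. A unitary orientation is {\it totally cyclic} if it has no directed cut.
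\end{defi}

By (O1), each edge of $G_\tau$ is shared between its two ends. The order of the factors in (O3) is irrelevant, as $AB=B(B^{-1}AB)$. By \cite{AW} and \cite{Be}, condition (O3) amounts to finitely many linear inequalities given by quantum Schubert calculus. So the existence of a unitary orientation can be decided by a finite computation, although we shall not use this.

A type is {\it orientable} if it admits a unitary orientation. In that case, by (O1) and (O2), $f_\tau(Z)$ is the sum of the $|\alpha_h|$ over the half-edges of $E(Z,Z^c)$ at $Z$. Hence $f_\tau\geq0$, and the orientation is totally cyclic if and only if
\begin{equation}\label{tc}
f_\tau(Z)=0\quad\Longleftrightarrow\quad Z\text{ is a union of connected components of }G_\tau.
\end{equation}
This depends only on $\tau$. As in \cite{CC}, we call two orientations equivalent if they have the same type.

\begin{defi}
We denote by $\OP_G$ the poset of classes of totally cyclic unitary orientations, that is, of orientable types on $G$ satisfying \eqref{tc}. We denote by $[\OP_g]$ the poset of isomorphism classes of such types, for all $G\in\Sg$.
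\end{defi}

\subsection{Parabolic bundles}
Here we work over $\CC$. Let $\alpha$ satisfy (O1) and (O2), let $v\in V$, and let $C$ be a smooth projective curve of genus $w(v)$ with distinct points $p_h$, for $h\in H_v$.

A {\it flagged bundle} is a vector bundle $F_v$ on $C$ of rank $r$ and Euler characteristic $\chi_v$, together with surjections $q_h:(F_v)_{p_h}\to Q_h$, where $\dim Q_h=m_e$, and complete flags $Q_h=K_{h,0}\supset\dots\supset K_{h,m_e}=0$. For a subspace $Q'\subset Q_h$ set
$$
\wt_h(Q'):=\sum_{j=0}^{m_e}(\alpha_{h,j}-\alpha_{h,j+1})\dim\frac{Q'}{Q'\cap K_{h,j}},
$$
where $\alpha_{h,0}=1$ and $\alpha_{h,m_e+1}=0$. Note that $\wt_h(Q')\leq\wt_h(Q_h)=|\alpha_h|$. We say that $F_v$ is {\it $\alpha$-semistable} if every subbundle $F'$ satisfies
\begin{equation}\label{par}
\chi(F')\leq\frac{\psi_v}{r}\rk F'+\sum_{h\in H_v}\wt_h(q_h(F')).
\end{equation}
Then \eqref{par} holds for all subsheaves. Indeed, passing to a subsheaf of colength one lowers the left side by $1$ and the right side by at most $1$.

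\begin{fact}\label{MS}
An $\alpha$-semistable flagged bundle exists on $C$ if and only if $w(v)>0$ or {\rm (O3)} holds at $v$.
\end{fact}

This is the theorem of Mehta and Seshadri \cite{MS}; see \cite{Si} and \cite{Be} for low genus. In its usual form it says that a semistable parabolic bundle of parabolic degree zero with given weights exists if and only if there is a unitary local system on the punctured curve with the corresponding local monodromies, and that irreducible local systems give stable bundles.

To pass to that form, give weight $-\alpha_{h,j}$ to $K_{h,j-1}/K_{h,j}$ and weight $0$ to $\ker q_h$. An elementary modification at $p_h$ replaces the weights $-1$ by $0$, without changing the parabolic degree of any subbundle. A scalar weight at an auxiliary point makes the total parabolic degree zero. The condition on the monodromy is then the equation in (O3), with $w(v)$ commutators inserted on the left. By (O2) the two sides have the same determinant. Every element of $SU(r)$ is a commutator, so the equation is always solvable if $w(v)>0$.

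\section{Functoriality under edge-contractions}\label{secfun}
We first study the effect of contracting segments on unitary orientations. We shall see that the elements above a given element of $[\OP_g]$ are governed by an ordinary directed graph.

\subsection{Contractions of segments}
\begin{lemma}\label{up}
If $\tau$ is orientable, so is $\tau/A$ for every set of segments $A$.
\end{lemma}
\begin{proof}
We can assume that $A$ is a single segment, lying on $e=\{h,\bar h\}$. If both its ends are exceptional, the numbers $m_e$ and $\chi_v$ do not change.

Suppose it joins the end $v$ of $h$ to an exceptional vertex of degree $s$. Then $m_e$ and $\chi_v$ increase by $s$. We add $s$ ones to $\alpha_h$ and $s$ zeros to $\alpha_{\bar h}$, which does not affect (O3).

Otherwise the segment is $e$ itself and $m_e=r$. We forget $\alpha_h$ and $\alpha_{\bar h}$. This preserves (O2), as the contraction lowers $\sum\chi_v$ by $r$. The new vertex has weight zero only if $e$ joins two distinct vertices of weight zero. In that case, by (O1), we can conjugate the matrices at one of them so that $A_{\bar h}=A_h^{-1}$. The product of the two relations gives (O3).
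\end{proof}

Let $\tau\in\OP_G$ and let $A$ be a set of segments. We define a directed graph $D(A)$, with a vertex for each connected component of $G_\tau$ and an arrow for each $a\in A$. Suppose that $a$ lies on an edge whose ends $u,v$ are in different components, and that $a$ is adjacent to $v$. Such an edge has $m_e=0$, so it is subdivided. Then the arrow goes from the component of $u$ to the component of $v$. Every other segment gives a loop, at an arbitrary vertex.

\begin{lemma}\label{digraph}
We have $\tau/A\in\OP_{G/S_A}$ if and only if $D(A)$ is totally cyclic. Moreover, $\hat\rho(\tau/A)-\hat\rho(\tau)$ is the first Betti number of $D(A)$.
\end{lemma}
\begin{proof}
The ends of an edge $e$ are joined or identified in the graph associated to $\tau/A$ if $m_e>0$ or if $A$ contains an end segment of $e$. Every other edge has multiplicity zero in that graph. So its connected components correspond to those of $D(A)$. Since
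$$
\hat\rho(\tau)=(r^2+3)(g-1)-|E(\hG)|+c(\tau),
$$
the difference in the statement equals $|A|-c(\tau)+c(\tau/A)$, which is the first Betti number of $D(A)$.

By Lemma~\ref{up} it remains to examine \eqref{tc}. Let $Z'$ be a set of vertices of $G/S_A$, with preimage $Z\subset V$. Then
$$
f_{\tau/A}(Z')=f_\tau(Z)+y,
$$
where $y$ is the total degree of the exceptional vertices on $E(Z,Z^c)$ that are contracted into $Z$. Therefore $f_{\tau/A}(Z')=0$ if and only if $Z$ is a union of components of $G_\tau$ which no arrow of $D(A)$ enters. Every such union is the preimage of some $Z'$, because an edge of $S_A$ joining two components gives arrows in both directions. Hence \eqref{tc} holds for $\tau/A$ if and only if $D(A)$ has no directed cut.
\end{proof}

\begin{prop}\label{rank}
The function $\rho$ is a rank on $\OP_G$, and $\hat\rho$ is a rank on $[\OP_g]$.
\end{prop}
\begin{proof}
Suppose that $\tau/A$ covers $\tau$ in either poset. By Lemma~\ref{digraph}, some subset $B\subset A$ is a directed cycle of $D(A)$, and $\tau/B$ belongs to the same poset. As $\tau<\tau/B\leq\tau/A$, we have $B=A$. So the first Betti number of $D(A)$ is $1$.
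\end{proof}

\subsection{Quotients of orientation posets}
Fix a contraction $\gamma:G\to G'=G/S$.

\begin{lemma}\label{lift}
Let $\tau\in\OP_G$ and $\tau'\in\OP_{G'}$ satisfy $\gamma_*\tau\leq\tau'$. Then there is $\tau_1\in\OP_G$ such that $\tau\leq\tau_1$ and $\gamma_*\tau_1=\tau'$.
\end{lemma}
\begin{proof}
Write $\tau'=\tau/A$ with $S_A=S$. By Lemma~\ref{digraph} there is a circulation on $D(A)$ which is positive on every arrow. For each $e\in S$, either the two end segments of $e$ form a directed cycle of length two, or all the segments of $e$ are loops. Choose this cycle, or one of these loops, and subtract from the circulation the largest multiple of it that keeps all values non-negative.

Let $B$ be the support of the resulting circulation. Then $D(B)$ is totally cyclic, $S_B=\emptyset$, and $B\cup\hat S=A$. We take $\tau_1=\tau/B$.
\end{proof}

\begin{lemma}\label{below}
For every $\tau'\in\OP_{G'}$ there is $\tau\in\OP_G$ with $\gamma_*\tau\leq\tau'$.
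\end{lemma}
\begin{proof}
We first show that every orientable type $\tau'$ on $G'$ is the image of an orientable type on $G$. We can assume $S=\{e\}$, with $e=\{h,\bar h\}$, $h\in H_u$ and $\bar h\in H_v$. We set $m_e=r$, and keep a unitary orientation of $\tau'$ on the other edges. We must choose $\alpha_h$ so that (O3) holds and so that the number $\chi_u$ defined by (O2) is an integer. Then $\chi_v$ is an integer too.

Suppose $u\neq v$. If both weights are positive, any $\alpha_h$ with a suitable sum will do. Otherwise, say $w(u)=0$. We choose matrices with the prescribed eigenvalues for the other half-edges at $u$. If $w(v)>0$ the choice is arbitrary. If $w(v)=0$ we take them from (O3) on $G'$, written with the half-edges at $u$ first. We define $A_h$ by the relation (O3) at $u$, and $\alpha_h$ by its eigenvalues. Taking determinants gives $\chi_u\in\Z$. If $w(v)=0$, the matrix $A_{\bar h}=A_h^{-1}$ gives (O3) at $v$.

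Suppose $u=v$. Integrality is automatic, so we can assume $w(v)=0$. Choose the other matrices at $v$ arbitrarily, with the prescribed eigenvalues. Then (O3) requires $A_hA_{\bar h}$ to be a given matrix, which has determinant $1$ by (O2) on $G'$. We write it as a commutator $A\cdot BA^{-1}B^{-1}$ and take $A_h=A$.

It now suffices to show that every orientable type on $G$ lies above an element of $\OP_G$. If a unitary orientation has a directed cut, there are a vertex $v$ and a half-edge $h\in H_v$ with $m_e>0$ and $\alpha_h=(1,\dots,1)$. Insert in $e$ an exceptional vertex of degree $m_e$ next to $v$, lower $\md_v$ by $m_e$, and forget $\alpha_h$ and $\alpha_{\bar h}$. This gives a smaller orientable type. As $\sum m_e$ decreases, the process ends in $\OP_G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fthm}]
The poset is graded by Proposition~\ref{rank}. The directed graph $D(\hat S)$ is a union of loops and cycles of length two, so $\gamma_*$ maps $\OP_G$ to $\OP_{G'}$ by Lemma~\ref{digraph}. It is surjective by Lemmas~\ref{below} and \ref{lift}. Given $\tau'_1\leq\tau'_2$, we lift $\tau'_1$ and then apply Lemma~\ref{lift} to lift $\tau'_2$.
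\end{proof}

\begin{remark}\label{mu}
Contracting all edges shows that $\OP_G$ is not empty. Since $[\tau]\leq[\gamma_*\tau]$, the forgetful map $\mu:[\OP_g]\to\Sg$ is a quotient of posets.
\end{remark}

\subsection{Orientations in degrees $r(g-1)$ and $r(g-1)+1$}
\begin{proof}[Proof of Theorem~\ref{explicit}]
(a) Here $\psi=0$. If $\tau$ is orientable then $f_\tau\geq0$, and Fact~\ref{hakimi} gives an orientation of $G_\tau$ with indegrees $\chi_v$. Conversely, such an orientation defines a unitary orientation, with entries $1$ at the targets, entries $0$ at the sources, and $A_h=I$. The two notions of directed cut agree.

(b) Here the $\psi_v$ are positive with sum $1$. For $\emptyset\subsetneq Z\subsetneq V$ the number $f_\tau(Z)$ is not an integer. Hence every orientable type lies in $\OP_G$.

Let $\tau$ be orientable. As $f_\tau\geq0$, for every non-empty $Z$ the integer $\sum_{v\in Z}\chi_v$ exceeds the number of edges of $G_\tau[Z]$. Pick a vertex $v_0$ and lower $\chi_{v_0}$ by one. Fact~\ref{hakimi} gives an orientation with these indegrees, and some edge enters every non-empty $Z$ not containing $v_0$. So the orientation is rooted at $v_0$.

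Next let $w(v)=0$, and let $F_v$ be an $\alpha$-semistable flagged bundle on $\mathbb{P}^1$, given by Fact~\ref{MS}. If $\md_v<0$, then $F_v$ has a quotient line bundle of negative degree. Its kernel $F'$ has $\chi(F')\geq\chi_v=\psi_v+\sum|\alpha_h|$, which contradicts \eqref{par}. Hence $\md_v\geq0$.

Conversely, fix a rooted orientation as in the statement, with root $v_0$. Set $n_v=r$ if $w(v)=0$ and $n_v=1$ otherwise, so that $\chi_v\geq n_v$ for all $v$. Consider trees $T$, directed away from a root, with a map of directed graphs $T\to G_\tau$ such that
\begin{enumerate}[(i)]
\item the root goes to $v_0$, and the map is injective on edges;
\item the number $t_v$ of vertices over $v$ is at most $n_v$;
\item if $w(v)=0$ and $h\in H_v$, every vertex over $v$ has at most one half-edge over $h$.
\end{enumerate}
Take $T$ maximal, and call {\it used} the edges of $G_\tau$ in its image. Let $j_e$ be the number of used copies of $e\in E$. There are $\chi_v-t_v$ unused edges with target $v$.

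We claim that $t_v=n_v$ for all $v$. If not, let $t$ be the least value of $t_v$ among the vertices with $t_v<n_v$, and let $Z$ be the set of vertices with $t=t_v<n_v$. Consider an unused copy of an edge $e$, directed from a vertex $u$ to a vertex $v\in Z$. We have $j_e\leq t$: this follows from (iii) if $w(v)=0$, and from $t_v=0$ otherwise. By maximality this edge cannot be attached to $T$. So either $w(u)>0$ and $t_u=0$, or $w(u)=0$ and every vertex over $u$ already has the relevant half-edge. In both cases $t_u=j_e<n_u$. By the choice of $t$ we conclude that $u\in Z$ and $j_e=t$.

If $t=0$, then $v_0\notin Z$ and no edge enters $Z$, which is impossible. If $t>0$, all vertices of $Z$ have weight zero, so at least $(r-t)|Z|$ unused edges have target in $Z$. At most $r-t$ of them are copies of the same edge. Hence at least $|Z|$ edges of $G[Z]$ have $j_e=t$. The $t|Z|$ vertices of $T$ over $Z$ then span at least $t|Z|$ edges, which is impossible in a tree. The claim is proved.

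Give mass $\psi_v/n_v$ to each vertex of $T$ over $v$, so that the total mass is $1$. For an edge $a$ of $T$, let $y_a$ be the mass of the part of $T$ which $a$ separates from the root. Put the number $y_a$ at the source of $a$, and $1-y_a$ at its target. On an unused edge put $0$ at the source and $1$ at the target. These numbers define sequences $\alpha_h$ satisfying (O1).

At each vertex of $T$, the mass and the numbers on the adjacent half-edges add up to $1$. Summing over the vertices above $v$, and adding the $\chi_v-n_v$ unused incoming edges, gives (O2). If $w(v)=0$, let $A_h$ be the diagonal matrix indexed by the $r$ vertices over $v$ whose entry is $\exp(2\pi iy)$ if that vertex has a half-edge over $h$ carrying the number $y$, and is $1$ otherwise. It is well defined by (iii), and these matrices satisfy (O3).
\end{proof}

\begin{example}
Let $G$ consist of two vertices of weight zero joined by three edges, and let $r=2$, $d=3$. The maximal elements of $\OP_G$ are the multidegrees $(0,3)$, $(1,2)$, $(2,1)$, $(3,0)$ on $G$. By Theorem~\ref{main}, the space $\UU_X$ has four irreducible components. The multidegrees $(-1,4)$ and $(4,-1)$ satisfy all the subcurve inequalities $f_\tau\geq0$, but they do not occur.
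\end{example}

\section{Stratifying the compactified universal moduli space}\label{secgeo}
We work over an algebraically closed field $\Bbbk$. In Subsections~\ref{secss} and \ref{secdeg} we take $\Bbbk=\CC$. The general case is deduced from this one in Subsection~\ref{secstrata}.

\subsection{Dictionary between types and vector bundles}
Let $X$ be a stable curve with dual graph $G$. We denote by $C_v$ the normalization of the component corresponding to $v$, and by $p_h\in C_v$, for $h\in H_v$, the preimages of the nodes.

A {\it sheaf of rank $r$} on $X$ is a torsion-free sheaf $F$ having rank $r$ on each component. It is given by an exact sequence
\begin{equation}\label{seq}
0\la F\la\bigoplus_vF_v\la\bigoplus_eQ_e\la0.
\end{equation}
Here $F_v$ is a vector bundle on $C_v$, pushed forward to $X$, and $Q_e$ is a vector space placed at the node $e$. The map to $Q_e$ is $q_h-q_{\bar h}$, for surjections $q_h:(F_v)_{p_h}\to Q_e$. We say that $F$ {\it has type} $\tau$ if $\chi(F_v)=\chi_v$ and $\dim Q_e=m_e$. In this case $\chi(F)=b$. For $Z\subset V$, the largest torsion-free quotient $F_Z$ of $F$ supported on the components in $Z$ satisfies
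\begin{equation}\label{FZ}
\chi(F_Z)=f_\tau(Z)+\sum_{v\in Z}\psi_v.
\end{equation}
Set $\theta_v:=\psi_v/r$, and $\theta(F'):=\sum_v\theta_v\rk_{C_v}F'$ for any sheaf $F'$. The sheaf $F$ is {\it semistable} if $\chi(F')\leq\theta(F')$ for all $F'\subset F$. This is slope semistability with respect to $\omega_X$.

Let $\hX$ be a semistable curve with stable model $\varphi:\hX\to X$. The fiber $R_e=\varphi^{-1}(e)$ is a point or a chain of smooth rational curves, and $\omega_{\hX}=\varphi^*\omega_X$. A vector bundle $\cE$ on $\hX$, of rank $r$ and degree $d$, is a {\it Gieseker bundle} if it has positive degree on each component of each chain, and its restriction to each chain is a sum of line bundles which are either trivial, or of degree $1$ on one component and $0$ on the others.

Equivalently, $\cE$ is globally generated on each chain, has positive degree on its components, and $\varphi_*\cE$ is torsion-free. This is an open condition, and $\varphi_*\cE$ is flat and commutes with base change in families; see \cite{NS} and \cite[Section 1.1]{Fr}.

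The dual graph of $\hX$ and the multidegree of $\cE$ form a type $\tau$. The sheaf $\varphi_*\cE$ has type $\tau$: in \eqref{seq}, $F_v$ is the pull-back of $\cE$ to $C_v$, and $q_h$ is the projection to the trivial summands on $R_e$. Reversing this description, every sheaf of type $\tau$ comes from a Gieseker bundle of type $\tau$.

Let $\cG$ be the stack of Gieseker bundles $(\hX,\cE)$ of genus $g$, and $\cG_X$ its fiber over $X$. Let $\cG^{[\tau]}\subset\cG$ and $\cG_X^\tau\subset\cG_X$ be the loci of a given type.

\begin{lemma}\label{closure}
These loci are irreducible and locally closed, we have $\dim\cG_X^\tau=r^2(g-1)-\ell(\tau)$, and
$$
\ov{\cG_X^\tau}=\bigsqcup_{\tau'\leq\tau}\cG_X^{\tau'},\qquad\qquad
\ov{\cG^{[\tau]}}=\bigsqcup_{[\tau']\leq[\tau]}\cG^{[\tau']}.
$$
\end{lemma}
\begin{proof}
The curve $\hX$ is determined by $X$ and $\tau$, and its group of automorphisms over $X$ is $\Gm^{\ell(\tau)}$. Vector bundles of fixed multidegree on $\hX$ are obtained by gluing bundles on its normalization, so they form a smooth irreducible stack of dimension $r^2(g-1)$. The Gieseker bundles of type $\tau$ form a non-empty open substack $\cB^\tau$, and $\cG_X^\tau$ is its quotient by $\Gm^{\ell(\tau)}$. The curves with dual graph $\hG$ form an irreducible stack, so $\cG^{[\tau]}$ is irreducible as well.

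Deformations of $(\hX,\cE)$ are smooth over those of $\hX$. The latter have a smoothing parameter $t_a$ for each segment $a$, and the parameter of the node $e$ of $X$ pulls back to the product of the $t_a$ over the segments of $e$. Smoothing exactly the nodes in a set $A$ gives the type $\tau/A$. This can be done keeping $X$ fixed if and only if $S_A=\emptyset$. The remaining statements follow.
\end{proof}

\subsection{Compactified moduli spaces}\label{spaces}
Let $\cT$ be the stack of pairs $(X,F)$, where $F$ is a sheaf of rank $r$ with $\chi(F)=b$. Let $p:\cG\to\cT$ be given by $\varphi_*$. We write $\lambda$ for the determinant of cohomology, and consider on $\cG$ the line bundle
$$
\cA:=\lambda(\End\cE)^{-1}.
$$
The properness of $p$ is due to \cite{NS} and \cite{Sc}. We include a proof, since we also need it in mixed characteristic.

\begin{lemma}\label{ample}
The morphism $p$ is representable and proper, and $\cA$ is $p$-ample.
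\end{lemma}
\begin{proof}
Consider a family $(X,F)$ over a noetherian base, and the scheme $\Gr(F)\to X$ of locally free quotients of $F$ of rank $r$. A Gieseker bundle with $\varphi_*\cE=F$ defines a stable map $\hX\to\Gr(F)$, such that $\hX\to X$ is the stabilization and the universal quotient has degree $d$ on $\hX$. These two conditions are open and closed on stable maps.

Conversely, take such a stable map over a field, and let $\cE$ be the pull-back of the universal quotient. It is globally generated on the fibers of $\varphi$, so $R^1\varphi_*\cE=0$. The map $F\to\varphi_*\cE$ is generically an isomorphism, hence injective. It is then an isomorphism, as both sides have Euler characteristic $b$. A rational tail of $\hX$ would have positive degree and produce torsion in $\varphi_*\cE$. So $\hX$ is semistable, and $\cE$ is a Gieseker bundle.

The stack of stable maps is proper \cite{AO}, hence so is $p$. By the splitting of $\cE$ on the chains, our stable maps are injective, and generically embeddings. So they have no automorphisms, and $p$ is representable. Moreover, they are determined by their images.

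Let $Y$ be a geometric fiber of $p$, with universal curve $u:\mathcal{C}\to Y$. On $Y$ the line bundles $\lambda(\cO)$ and $\lambda(\cE)$ are trivial. Also $u_*(c_1(\cE)\cdot\omega)=u_*(\omega^2)=0$, because $\omega_X$ is represented by a divisor in the smooth locus of $X$, where the family is constant. Riemann--Roch for $\cE$ gives $u_*\ch_2(\cE)=0$. Riemann--Roch for $\End\cE$ then gives, numerically,
$$
c_1(\cA)=u_*\bigl(c_1(\cE)^2-2r\ch_2(\cE)\bigr)=u_*\bigl(c_1(\det\cE\otimes\omega^n)^2\bigr).
$$
For $n\gg0$ the bundle $\det\cE\otimes\omega^n$ comes from a projective embedding of $\Gr(F)$. The last class is then the pull-back of the hyperplane class under the map sending a curve to its Chow form. This map is injective on $Y$, hence finite. So $\cA$ is ample on $Y$.
\end{proof}

By \cite{Pa}, the semistable locus $\cT^{ss}$ is the quotient stack of a quasi-projective scheme by a connected reductive group, and this action has a projective good quotient $\ov T$. By Lemma~\ref{ample} we can apply geometric invariant theory to $p^{-1}(\cT^{ss})$, relatively over $\ov T$.

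\begin{defi}\label{Udef}
Let $\cG^{ss}\subset p^{-1}(\cT^{ss})$ be the locus where some section of a positive power of $\cA$, defined above an affine open subset of $\ov T$, does not vanish. We denote by $\pi:\cG^{ss}\to\UU_g$ its good quotient, which is projective. The same construction for a fixed curve gives $\pi:\cG^{ss}_X\to\UU_X$.
\end{defi}

The morphism $\cG_X\to\cG$ is finite, so it respects semistability and closed points. Hence the fiber of $\UU_g\to\Mgb$ over $X$ is homeomorphic to $\UU_X/\Aut(X)$. For $r=1$ the morphism $p$ is an isomorphism and $\cA$ is pulled back from the stack of curves, so $\UU_g=\ov T\cong\ov P^d_g$ by \cite{Pa}.

\begin{remark}
Schmitt \cite{Sc} polarizes this relative quotient by $\lambda((\det\cE)^n)$ with $n\gg0$, linearized for $SL(H^0(\cE))$ after a large twist. Along a one-parameter subgroup with limit in $p^{-1}(\cT^{ss})$, all graded pieces of $\varphi_*\cE$ have the same slope. Thus $\lambda(\cE)$ and $u_*(c_1(\cE)\cdot\omega)$ have weight zero, and the computation above shows that the weights of the two polarizations are positively proportional. Our proofs use only Definition~\ref{Udef}.
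\end{remark}

Each fiber of $\pi$ contains a unique closed point. The maps $\sigma$ of Theorem~\ref{main} send a point of the moduli space to the type of this closed point. We write $U_X^\tau$ and $U^{[\tau]}$ for their fibers, and set
$$
Y_X^\tau:=\pi\bigl(\ov{\cG_X^\tau}\cap\cG_X^{ss}\bigr).
$$

\begin{lemma}\label{formal}
The maps $\sigma$ are stratification maps onto their images. We have $U_X^\tau\neq\emptyset$ if and only if $Y_X^\tau$ is not empty and has larger dimension than $Y_X^{\tau'}$ for all $\tau'<\tau$. In this case $\dim U_X^\tau=\dim Y_X^\tau$.
\end{lemma}
\begin{proof}
A closed substack meets a fiber of $\pi$ if and only if it contains the closed point of that fiber. By Lemma~\ref{closure} we get $Y_X^\tau=\sqcup_{\tau'\leq\tau}U_X^{\tau'}$. This set is closed, and it is irreducible or empty. Hence $U_X^\tau$ is the complement in it of the finitely many closed sets $Y_X^{\tau'}$ with $\tau'<\tau$. The statements for $\UU_X$ follow, and the argument for $\UU_g$ is the same.
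\end{proof}

It remains to find the non-empty strata and their dimensions.

\subsection{Semistable sheaves of a given type}\label{secss}
Let $\Bbbk=\CC$. We shall use King's theorem in the following form.

\begin{fact}[{\cite[Sections 3 and 6]{Ki}}]\label{king}
Consider a representation $(W_i,q)$ of a quiver whose vertices are all sources or sinks, and positive rational numbers $c_i$. Suppose that every subrepresentation satisfies
$$
\sum_{\text{sources}}c_i\dim W'_i\leq\sum_{\text{sinks}}c_i\dim W'_i,
$$
with equality for the whole representation. Then the closure of its orbit contains a solution of the equations $\sum q^*q=c_iI$ at the sources and $\sum qq^*=c_iI$ at the sinks. Hence, for every $\epsilon>0$, the given maps satisfy these equations up to an error of norm at most $\epsilon$, for suitable Hermitian metrics on the $W_i$.
\end{fact}

\begin{prop}\label{horn}
There is a semistable sheaf of type $\tau$ on $X$ if and only if $\tau$ is orientable.
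\end{prop}
\begin{proof}
Let $F$ be semistable of type $\tau$. Tensoring by $\omega_X$ adds $rk_v$ to both $\chi_v$ and $\psi_v$, and does not affect Definition~\ref{ordef}. So we can assume that $\theta_v\geq g+1$, and that each $F_v$ is globally generated with $H^1(F_v)=0$. Steps 1 to 3 show that $\tau$ is orientable, and Step 4 proves the converse.

\smallskip\noindent
{\bf Step 1.} {\it Every subsheaf $F'\subset F$ has $h^0(F')\leq\theta(F')$. If $h^1(F')\neq0$, then $h^0(F')\leq\theta(F')-1$.}

We use induction on the sum of the ranks of $F'$. If $h^1(F')=0$ we apply semistability. Otherwise, by duality, there is a non-zero map $F'\to\omega_X$. Its kernel $F''$ has smaller rank on some component. Hence
$$
h^0(F')\leq h^0(F'')+g\leq\theta(F'')+g\leq\theta(F')-1.
$$

\smallskip\noindent
{\bf Step 2.} {\it We associate to $F$ a representation satisfying the hypothesis of Fact~\ref{king}.}

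Let $N\geq1$ be an upper bound for $\sum_v\deg F'_v$ over all subbundles $F'_v\subset F_v$. Choose an integer $M\geq N\max\theta_v$, and $M$ points $x$ on each $C_v$ different from the $p_h$. The sources are the spaces $W_v=H^0(F_v)$, with coefficient $1$. The sinks are the spaces $Q_e$, with coefficient $1$, and the fibers $F_x$, with coefficient $c_x=\theta_v/M\leq1/N$. The maps are the evaluations $q_h$ and $q_x$. The required equality is $\sum\chi_v=\sum m_e+\sum\psi_v$.

Consider a subrepresentation $(W'_v,Q'_e,F'_x)$. Let $F'_v\subset F_v$ be generated by $W'_v$, and let $F'\subset F$ be the kernel of $\oplus F'_v\to\oplus Q'_e$. Let $\delta$ be the total colength, at the points $x$, of the $F'_v$ in their saturations. As $\deg F'_v\geq0$, we have $\delta\leq N$. Now
$$
\sum\dim W'_v-\sum\dim Q'_e\leq h^0(F'),\qquad\quad
\sum c_x\dim F'_x\geq\theta(F')-\delta/N.
$$
If $h^1(F')\neq0$, Step 1 gives $h^0(F')\leq\theta(F')-1$. If $h^1(F')=0$, semistability applied to the saturation of $F'$ gives $h^0(F')\leq\theta(F')-\delta$. In both cases the required inequality follows.

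\smallskip\noindent
{\bf Step 3.} {\it The type $\tau$ is orientable.}

Choose metrics as in Fact~\ref{king}. Let $\alpha_h^\epsilon$ be the decreasing sequence of eigenvalues of $q_hq_h^*$. Along a sequence $\epsilon\to0$ these converge to sequences $\alpha_h$. The equation at $Q_e$ gives (O1), and the trace of the equation at $W_v$ gives (O2).

For a given $\epsilon$, let $K_{h,j}\subset Q_e$ be spanned by the last $m_e-j$ vectors of an ordered orthonormal basis of eigenvectors. Let $\Pi_{h,j}$ be the orthogonal projection of $W_v$ with kernel $q_h^{-1}(K_{h,j})$. Then
$$
q_h^*q_h=\sum_{j=1}^{m_e}(\alpha^\epsilon_{h,j}-\alpha^\epsilon_{h,j+1})\Pi_{h,j}.
$$
Let $F'\subset F_v$ be a subbundle, and let $P$ be the orthogonal projection onto $H^0(F')$. We have $\tr(P\Pi_{h,j})\leq\rk(\Pi_{h,j}P)$, and this rank is at most the dimension of the image of $q_h(F')$ in $Q_e/K_{h,j}$. Similarly $\tr(Pq_x^*q_x)\leq(c_x+\epsilon)\rk F'$. Multiplying the equation at $W_v$ by $P$ and taking traces, we get
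$$
\chi(F')\leq h^0(F')\leq\theta_v\rk F'+\sum_{h\in H_v}\wt_h(q_h(F'))+o(1).
$$
Here $\wt_h$ is computed with the limit $\alpha_h$, and the error tends to zero uniformly in $F'$. The difference between the two sides of \eqref{par} lies in a finite union of cosets of $\Z$, independent of $F'$ and of the flags. Hence \eqref{par} holds exactly when $\epsilon$ is small. Fact~\ref{MS} gives (O3).

\smallskip\noindent
{\bf Step 4.} {\it If $\tau$ has a unitary orientation $\alpha$, there is a semistable sheaf of type $\tau$.}

By Fact~\ref{MS}, choose an $\alpha$-semistable flagged bundle $F_v$ on each $C_v$. For each edge $e=\{h,\bar h\}$ write $m=m_e$, and choose bases $(y_j)$ of $Q_h$ and $(\bar y_j)$ of $Q_{\bar h}$ such that
$$
K_{h,j}=\langle y_{j+1},\dots,y_m\rangle,\qquad K_{\bar h,m-j}=\langle\bar y_1,\dots,\bar y_j\rangle.
$$
For $t\in\CC^*$ identify $Q_h$ with $Q_{\bar h}$ by $\phi_t(y_j)=t^j\bar y_j$. Then \eqref{seq} defines a sheaf $F^t$ of type $\tau$.

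Suppose that no $F^t$ is semistable. For each $t$, a destabilizing subsheaf gives subsheaves $F'_v\subset F_v$, and subspaces $Q'_h\supset q_h(F'_v)$ with $\phi_t(Q'_h)=Q'_{\bar h}$, such that
\begin{equation}\label{destab}
\sum_v\chi(F'_v)-\sum_en_e>\sum_v\theta_v\rk F'_v,\qquad\text{where } n_e:=\dim Q'_h.
\end{equation}
The numbers $\chi(F'_v)$ are bounded above, hence also below by \eqref{destab}. So along a sequence $t\to0$ all the numerical invariants are constant, and the $F'_v$ and $Q'_h$ converge in the Quot schemes and Grassmannians. We denote the limits by $F''_v$ and $Q''_h$. They satisfy \eqref{destab}, and $q_h(F''_v)\subset Q''_h$.

Let $a_j=\dim Q''_h/(Q''_h\cap K_{h,j})$. Choose a subspace of $Q''_h$ of dimension $a_j$ meeting $K_{h,j}$ trivially, and write it as a limit of subspaces $P_t\subset Q'_h$. For a unit vector in $P_t$, the vector of its first $j$ coordinates is bounded away from zero. Hence every limit of the $\phi_t(P_t)$ lies in $K_{\bar h,m-j}$, and $\dim(Q''_{\bar h}\cap K_{\bar h,m-j})\geq a_j$. By (O1) we obtain
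$$
\wt_h(Q''_h)+\wt_{\bar h}(Q''_{\bar h})\leq\sum_{j=0}^m(\alpha_{h,j}-\alpha_{h,j+1})\bigl(a_j+(n_e-a_j)\bigr)=n_e.
$$
Adding the inequalities \eqref{par} for the subsheaves $F''_v$ now contradicts \eqref{destab}.
\end{proof}

\subsection{Degenerations of a very general bundle}\label{secdeg}
Let again $\Bbbk=\CC$. A {\it degeneration} of a point $x=(\hX,\cE)$ of $\cG_X$ is a $\Gm$-equivariant family $(\cX,\cF)$ of Gieseker bundles over $\Aone$, with stable model $X\times\Aone$, whose fiber over $t=1$ is identified with $x$. Its {\it limit} is the fiber over $t=0$. Its {\it weight} is the order at $t=0$ of a non-zero invariant rational section of the pull-back of $\cA$ to $\Aone$.

In this language, the Hilbert--Mumford criterion in its relative form \cite{GHH}, together with \cite[Theorem 1.4]{Ke}, reads as follows.

\begin{fact}\label{HM}
Let $p(x)$ be semistable, and consider the degenerations of $x$ with limit in $p^{-1}(\cT^{ss})$. Then $x\in\cG_X^{ss}$ if and only if they all have non-negative weight. In this case the limit lies in $\cG_X^{ss}$ if and only if the weight is zero, and the closed point in the fiber of $\pi$ through $x$ is such a limit.
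\end{fact}

An action of $\Gm$ on $(\hX,\cE)$, trivial on $X$, is {\it central} if it is scalar on each $F_v$. A degeneration is central if the action on its limit is central.

\begin{lemma}\label{central}
An action is central if and only if it is trivial on $H^0(\End\cE)$ and $H^1(\End\cE)$. In particular, a central degeneration has weight zero.
\end{lemma}
\begin{proof}
Write $\cN=\End\cE$. On a chain $R_e$, each summand of $\cN$ embeds in a line bundle of degree $1$ on one component and $0$ on the others. Therefore
\begin{equation}\label{van}
H^0(R_e,\cN(-p_h-p_{\bar h}))=0,
\end{equation}
and by duality $H^1(R_e,\cN)=0$. A central action is trivial on the pull-back of $\cN$ to each $C_v$. By \eqref{van} it is also trivial on $H^0(R_e,\cN)$. The Mayer--Vietoris sequence shows that it is trivial on the cohomology of $\cN$.

For the converse we compute in the representation ring of $\Gm$. Let $\cN_v$ be the fiber of $\cN$ at a general point of $C_v$. Represent $\omega_X$ by a divisor in the smooth locus of $X$. Serre duality gives
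$$
\chi(\cN)+\chi(\cN)^\vee=\chi(\cN)-\chi(\cN\otimes\varphi^*\omega_X)=-\sum_vk_v[\cN_v].
$$
If the left side is a multiple of the trivial representation, then every $\cN_v$ is trivial, because all the $k_v$ are positive.
\end{proof}

\begin{lemma}\label{simple}
For every type $\tau$, a general bundle in $\cB^\tau$ has only scalar endomorphisms.
\end{lemma}
\begin{proof}
If $X$ is smooth we take a stable bundle. Otherwise, $\tau$ lies above a type having $r$ exceptional vertices of degree one on each edge. By Lemma~\ref{closure} and semicontinuity we can assume that $\tau$ is of this kind.

On each chain we then have $\cE=L_1\oplus\dots\oplus L_r$, where $L_j$ has degree one on the $j$-th component. A map $L_i\to L_j$ vanishes at the first end of the chain if $i<j$, and at the last end if $i>j$. So all endomorphisms preserve a certain complete flag at each end.

The fundamental group of $C_v$ minus the points $p_h$ is free of rank $k_v+1\geq2$. It therefore has an irreducible unitary representation of rank $r$. By \cite{MS} and \cite{Si} this gives a stable parabolic bundle, which has only scalar endomorphisms. We refine its flags to complete flags. Elementary modifications along a complete flag preserve the algebra of flag-preserving endomorphisms and change the degree by one, so we can make the degree equal to $\md_v$.

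Glue these bundles to the bundles on the chains, matching the flags. An endomorphism of the result is scalar on each $C_v$. The scalars at the two ends of a chain agree, as $H^0(\End L_1)=\CC$. We conclude by \eqref{van}.
\end{proof}

\begin{prop}\label{general}
Let $\tau$ be any type and let $x$ be a very general bundle of type $\tau$. Then every degeneration of $x$ has non-negative weight, and those of weight zero are central.
\end{prop}
\begin{proof}
Choose an irreducible variety $P$ with a smooth morphism $P\to\cB^\tau$, whose members have only scalar endomorphisms. We shall remove from $P$ countably many proper closed subsets.

\smallskip\noindent
{\bf Step 1.} {\it Only countably many families $\cX$, with their identification $\cX_1=\hX$, occur in degenerations.}

Over $t\neq0$ we have $\cX=\hX\times\Gm$. The normalization of $\cX$ has one component for each component $C$ of the normalization of $\hX$, and $\cX$ is recovered by gluing along the closures of the preimages of the nodes. Each component is a normal surface, proper over $\Aone$. It is therefore determined by the finitely many valuations of $\CC(C)(t)$ defined by the components of its central fiber.

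Such a valuation is $\Gm$-invariant, and has value $1$ on $t$. So it is determined by its restriction to $\CC(C)$, which is $n\cdot\operatorname{ord}_y$ for some integer $n\geq0$ and some $y\in C$. It suffices to show that, if $n>0$, then $y$ lies over a node of $\hX$.

Suppose it does not, and let $z$ be a local coordinate at $y$. A local generator of $\omega_X$ near the image of $y$ pulls back to a generator of $\omega_{\cX/\Aone}$ along our component. On the other hand, this pull-back has the form $a(z)\,dz$ with $a$ regular at $y$. Since $z/t^n$ is regular at the generic point of the component, this relative form is divisible by $t^n$ there, a contradiction.

\smallskip\noindent
{\bf Step 2.} {\it For every degeneration of a very general $x$, the restriction map
\begin{equation}\label{KS}
H^1(\cX,\End\cF)^{\Gm}\la H^1(\hX,\End\cE)
\end{equation}
is surjective.}

Fix $\cX$, and a linearized ample line bundle on it. An equivariant vector bundle on $\cX$ is the cokernel of an equivariant map between finite sums of powers of this line bundle, twisted by characters. Such maps form countably many finite-dimensional vector spaces.

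By Step 1, it follows that all degenerations of all members of $P$ occur in countably many algebraic families, parametrized by varieties $B\to P$. By generic smoothness we can subdivide these varieties so that each $B\to P$ is either smooth or not dominant. Choose $x$ outside the closures of the images which are not dense.

Every degeneration of $x$ is then a point of some $B$ which is smooth over $P$. The Kodaira--Spencer map of $B$ at this point takes values in the source of \eqref{KS}. Its composition with \eqref{KS} is the differential of the smooth map $B\to\cB^\tau$, so it is surjective.

\smallskip\noindent
{\bf Step 3.} {\it Conclusion.}

Write $\End\cF=\cO\oplus\End_0\cF$, where the second summand is the traceless part. The cohomology of $\cO$ is constant, with trivial action, so we can disregard it. The cohomology of $\End_0\cF$ is computed, compatibly with base change, by a map $M^0\to M^1$ of graded free $\CC[t]$-modules of finite rank. This map is injective at $t=1$.

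By Step 2, choose invariant elements $\xi_1,\dots,\xi_n\in M^1$ which give a basis of its cokernel at $t=1$. We obtain an equivariant map
$$
\Phi:M^0\oplus\CC[t]^n\la M^1,
$$
which is an isomorphism for $t\neq0$. Its determinant is a non-zero invariant regular section of $\det M^1\otimes(\det M^0)^{-1}$, the pull-back of $\cA$. Hence the weight is non-negative.

If the weight is zero, $\Phi$ is an isomorphism at $t=0$ too. Then the limit has $H^0(\End_0)=0$, and its $H^1(\End_0)$ is spanned by the invariant classes $\xi_j$. By Lemma~\ref{central} the degeneration is central.
\end{proof}

\subsection{The strata of $\UU_X$}\label{secstrata}
\begin{prop}\label{strata}
Let $X$ be a stable curve over an algebraically closed field. Then $U_X^\tau\neq\emptyset$ if and only if $\tau\in\OP_G$, and in this case $\dim U_X^\tau=\rho(\tau)$.
\end{prop}
\begin{proof}
In the first three steps $\Bbbk=\CC$.

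\smallskip\noindent
{\bf Step 1.} {\it The type of a closed point $x$ of $\cG_X^{ss}$ lies in $\OP_G$.}

The sheaf $F=p(x)$ is semistable, so the type $\tau$ of $x$ is orientable by Proposition~\ref{horn}. Suppose \eqref{tc} fails, so that $f_\tau(Z)=0$ and $m_e>0$ for some $e\in E(Z,Z^c)$. By \eqref{FZ} the quotient $F_Z$ has the same slope as $F$, and so does its kernel $F'$. The Rees construction gives an equivariant family over $\Aone$ specializing $F$ to the semistable sheaf $F'\oplus F_Z$.

As $p$ is representable and proper, this family lifts to a degeneration of $x$. It is central, so it has weight zero by Lemma~\ref{central}. By Fact~\ref{HM} its limit lies in $\cG_X^{ss}$. But the limit has $m_e=0$, so it is different from $x$, a contradiction.

\smallskip\noindent
{\bf Step 2.} {\it If $\tau\in\OP_G$, a very general $x$ of type $\tau$ is a closed point of $\cG_X^{ss}$, and $\dim\Aut(x)=c(\tau)$.}

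Semistability of sheaves is an open condition, so $F=p(x)$ is semistable by Proposition~\ref{horn}. By Proposition~\ref{general} and Fact~\ref{HM}, we have $x\in\cG_X^{ss}$.

The sheaf $F$ is a direct sum indexed by the components of $G_\tau$. The torus $T=\Gm^{c(\tau)}$ acts on it by scaling the summands. This action lifts to $x$. Indeed, on the chain over an edge joining two different components, every summand of $\cE$ has total degree one. Rescaling all components of the chain by the same factor $z$ therefore lifts to $\cE$, acting trivially at one end and by the scalar $z^{\pm1}$ at the other.

Now take a degeneration of $x$ with limit in $\cG_X^{ss}$. It has weight zero, so it is central by Proposition~\ref{general}. Its image under $p$ is the Rees family of a filtration of $F$, whose graded pieces all have the slope of $F$. By centrality, each graded piece has rank $0$ or $r$ on each $C_v$. Hence the quotients of $F$ by the steps of the filtration are of the form $F_Z$, and $f_\tau(Z)=0$ by \eqref{FZ}.

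By \eqref{tc}, each such $Z$ is a union of components of $G_\tau$. So the family of sheaves is the one induced by a one-parameter subgroup of $T$. Since $p$ is representable and separated, the degeneration itself is induced by this subgroup of $\Aut(x)$, and its limit is $x$. By Fact~\ref{HM}, $x$ is closed.

By Lemma~\ref{simple}, $\Aut(x)$ is an extension of a subgroup of $\Gm^{\ell(\tau)}$ by the scalars. So its identity component is a torus. Each of its one-parameter subgroups defines a degeneration with limit $x$, and hence lies in $T$ by what we just proved. Therefore $\dim\Aut(x)=c(\tau)$.

\smallskip\noindent
{\bf Step 3.} {\it If $\tau\in\OP_G$, then $\dim U_X^\tau=\rho(\tau)$.}

Write $\ov{\cG_X^\tau}\cap\cG_X^{ss}=[R/\Gamma]$, with $R$ irreducible and $\Gamma$ connected reductive. The orbit of a very general point $x$ is closed, and has maximal dimension among the orbits in $R$. Any other orbit in the same fiber of $R\to Y_X^\tau$ would contain it in its closure, which is impossible. So this fiber is a single orbit. By Lemma~\ref{closure} and Step 2,
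$$
\dim Y_X^\tau=\dim R-\dim\Gamma+\dim\Aut(x)=r^2(g-1)-\ell(\tau)+c(\tau).
$$

\smallskip\noindent
{\bf Step 4.} {\it The statement holds over every $\Bbbk$.}

By Lemma~\ref{formal} it depends only on the numbers $\dim Y_X^\tau$, which are unchanged by field extension. So we can assume that $\Bbbk$ is countable. In characteristic zero we embed it in $\CC$, and we are done.

In positive characteristic let $W$ be the ring of Witt vectors of $\Bbbk$. It has the cardinality of the continuum, so it embeds in $\CC$. Lift the pointed curves $(C_v,p_h)$ to $W$ and glue them. This gives a stable curve $X_W$ over $W$ whose geometric fibers both have dual graph $G$.

The construction of Subsection~\ref{spaces} applies to $X_W$. Indeed, the projective moduli space of semistable sheaves exists over $W$ by \cite{La}, and Lemma~\ref{ample} holds over $W$. By \cite{Se} we get a quotient $\UU_{X_W}$, projective over $W$, under which closed substacks have closed images, and whose geometric fibers are homeomorphic to the quotients of the fibers.

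The locus of type $\tau$ is smooth over $W$, with geometrically irreducible fibers. As in Lemma~\ref{closure}, its closure is the union of the loci of type $\tau'\leq\tau$. So the image in $\UU_{X_W}$ of the semistable part of this closure is either empty, or irreducible, proper and dominant over $W$. Hence its two fibers have the same dimension. They are the sets $Y^\tau$ for $X$ and for the generic fiber of $X_W$, to which the previous steps apply.
\end{proof}

\subsection{Stratification of the universal space}
\begin{proof}[Proof of Theorem~\ref{main}]
The diagram commutes by construction, and the statement for $\Mgb$ is classical. By Lemma~\ref{formal} and Proposition~\ref{strata}, $\sigma:\UU_X\to\OP_G$ is a stratification map, with strata of dimension $\rho(\tau)$. It is graded by Proposition~\ref{rank}. The finite group $\Aut(X)$ permutes the strata, so the same holds for the quotient by $\Aut(X)$.

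The closed points of $\cG^{ss}$ are those coming from the stacks $\cG_X^{ss}$. By Lemma~\ref{formal} and Proposition~\ref{strata}, $\sigma:\UU_g\to[\OP_g]$ is a stratification map. The stratum $U^{[\tau]}$ maps onto the locus of curves with dual graph $G$, which has dimension $3g-3-|E(G)|$. Its fiber over $X$ is the image, under a finite map, of the union of the $U_X^{\tau'}$ with $\tau'\cong\tau$. Therefore $\dim U^{[\tau]}=\hat\rho(\tau)$, which is a rank by Proposition~\ref{rank}. Finally, $\mu$ is a quotient of posets by Remark~\ref{mu}.
\end{proof}

\end{document}
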